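\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*}

\newcommand{\CO}{\mathcal O}
\newcommand{\CM}{\mathcal M}
\newcommand{\X}{\mathbf X}
\newcommand{\I}{\mathbf I}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\chr}{\operatorname{char}}

\begin{document}

\title{Large double Bruhat varieties via the big cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bao and Song proved that, in odd characteristic, the closures of the double
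Bruhat cells in any equivariant embedding of a symmetric space are compatibly
Frobenius split and strongly $F$-regular, and that they are globally
$F$-regular when the embedding is projective. We give a short proof of this
theorem and of its consequences in characteristic zero. The splitting is
written down on the big cell, where one sees that it divides pole orders along
every boundary divisor by $p$. This one estimate extends the splitting to all
embeddings and carries $F$-regularity across the boundary.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Background and motivation}
Let $\theta$ be an involution of a connected reductive group $G$ over an
algebraically closed field $k$ with $\chr k\ne2$. Write $K=G^\theta$ and
$S=G/K$. An \emph{equivariant embedding} of $S$ is a normal $G$-variety $X$
whose open orbit is $S$. The prime divisors contained in $X\setminus S$ are its
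\emph{boundary divisors}, and $\partial X$ is their sum.

Splittings of such varieties compatible with the $G$-orbit closures were found
by Brion--Inamdar for large $p$ \cite{BI94}. In all odd characteristics they
are due to De Concini--Springer for the wonderful compactification
\cite{DCS99}, and to Perrin and Tange for other embeddings \cite{Per14,Tan18}.
For embeddings of a group, Brion--Polo, Brion--Thomsen and He--Thomsen treated
the closures of Borel double cosets and their $F$-regularity
\cite{BP00,BT06,HT07}.

The \emph{double Bruhat cells} of $S$ come from the work of Evens--Lu
\cite{EL06} and Bao \cite{Bao26}. In the notation of
Section~\ref{subsec:pairs}, they are
\[
\mathring S_u=\iota^{-1}(B^+\dot uB^-\dot w^\bullet),\qquad
\iota(gK)=g\theta(g)^{-1},
\]
and they are nonempty exactly for $u\le w^\bullet$. Let $S_u$ and $X_u$ be the
closures of $\mathring S_u$ in $S$ and in $X$. Bao--Song \cite{BS26} call the
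$X_u$ \emph{large double Bruhat varieties}, and prove the three theorems below.

Their argument first constructs a splitting of the wonderful compactification,
using an enveloping variety, good filtrations and projected Richardson
varieties. It then transports the splitting through toroidal resolutions. For
$F$-regularity it uses a Bruhat atlas, the $F$-regularity of Richardson
varieties, an ample divisor on the boundary, descent from a resolution and
Sumihiro's theorem. The purpose of this paper is to give a proof that needs
none of these steps.

\subsection{Main results}
We reprove the following results of \cite{BS26}.

\begin{thmintro}[Propositions~\ref{prop:strata} and~\ref{prop:affine}]\label{thm:A}
Let $\chr k=p>2$. The $S_u$, for $u\le w^\bullet$, are strongly $F$-regular,
and a single Frobenius splitting of $S$ is compatible with all of them.
\end{thmintro}

\begin{thmintro}[Theorems~\ref{thm:split} and~\ref{thm:regular}]\label{thm:B}
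Let $\chr k=p>2$, and let $X$ be an equivariant embedding of $S$.
\begin{enumerate}
\item Some Frobenius splitting of $X$ is compatible with all boundary divisors
and all $X_u$. For smooth $X$, it is a splitting relative to
$(p-1)(\partial X+\sum_iX_{s_i})$.
\item For $u\le w^\bullet$, the variety $X_u$ is strongly $F$-regular.
\item For $u\le w^\bullet$ and projective $X$, the variety $X_u$ is globally
$F$-regular.
\end{enumerate}
\end{thmintro}

\begin{thmintro}[Theorem~\ref{thm:zero}]\label{thm:C}
Let $\chr k=0$, let $X$ be an equivariant embedding of $S$, and let
$u\le w^\bullet$. Then $X_u$ has strongly $F$-regular type, and globally
$F$-regular type if $X$ is projective. It is normal and Cohen--Macaulay, with
rational singularities.
\end{thmintro}

The proof has three steps. First, the product of $S_u$ with a smooth variety is
open in the product of $S$ with a Bruhat cell closure in $G$. This gives the
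local geometry of $S_u$. Second, the big cell of $S$ is the product of a
Schubert cell and a torus. The product $\varphi$ of their usual splittings
extends to $S$ and satisfies
\begin{equation}\label{eq:key}
v_D(\varphi(f))\ge v_D(f)/p\qquad(f\in k(S))
\end{equation}
for the valuation $v_D$ of any boundary divisor of any embedding. Third, by
\eqref{eq:key}, high powers of $\varphi$ remove poles along the boundary. Hence
the maps that witness the $F$-regularity of $S_u$ can be made regular on $X_u$.

Apart from general facts about involutions and Frobenius splittings, we rely on
the local structure theorem for symmetric spaces (Theorem~\ref{thm:local}) and
on two theorems about Schubert varieties (Theorem~\ref{thm:flag}). The
wonderful compactification enters once, through its open chart. No result of
\cite{BS26} is assumed. That paper also proves that the splitting of the
wonderful compactification is $B^+$-canonical, and describes how the $X_u$ meet
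its closed orbit. We neither need nor reprove these two results.

The ideas have the following sources. The first step is the transversality
argument of Kleiman \cite{Kle74} and Richardson \cite{Ri92}, written as one
open immersion. The product description of the strata in the big cell appears
in \cite[Proposition~3.1]{BS26}. The splitting itself is not new: its divisor
on $S$ is the one found in \cite{BS26}, and its factor on the Schubert cell is
the splitting by minors studied by Knutson \cite{Knu09}. The monomial form of
invariant valuations, which underlies \eqref{eq:key}, is a familiar consequence
of local structure; compare \cite[Lemma~1.2]{Tan18}. The third step adapts the
proof of the criterion of Schwede--Smith \cite[Theorem~3.9]{SS10}, which goes
back to \cite{HH89,Smi00}. We measure poles on the ambient variety, so that the
normality of $X_u$ need not be known beforehand.

\subsection{Organization of the paper}
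Section~\ref{sec:prelim} fixes notation and states the results we quote.
Section~\ref{sec:strata} describes the varieties $S_u$.
Section~\ref{sec:splitting} constructs $\varphi$ and proves \eqref{eq:key}.
Section~\ref{sec:embeddings} deduces Theorems~\ref{thm:B} and~\ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric pairs}\label{subsec:pairs}
For the facts in this subsection, see \cite{Ri82,Sp85,DCS99}. The group $K$ is
smooth and $K^\circ$ is reductive. The map $\iota:S\to G$ is a closed
immersion, so $S$ is affine, and
\[
\iota(gs)=g\,\iota(s)\,\theta(g)^{-1}\qquad(g\in G,\ s\in S).
\]

Fix a $\theta$-stable maximal torus $T$ containing a maximal $\theta$-split
torus, and a Borel subgroup $B^+\supset T$ for which
$\dim(B^+\cap\theta(B^+))$ is minimal. In terms of roots, these choices mean
the following.
\begin{equation}\label{eq:choice}
\begin{gathered}
\text{If $\theta\alpha=\alpha$, then $\theta$ is trivial on the root subgroup of $\alpha$.}\\
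\text{If $\theta\alpha\ne\alpha$ and $\alpha>0$, then $\theta\alpha<0$.}
\end{gathered}
\end{equation}
Let $B^-$ be the opposite Borel subgroup, $U^\pm$ the unipotent radicals, and
$\rho$ the half sum of the positive roots. The Weyl group $W$ has simple
reflections $s_i$, $i\in\I$, and longest element $w_0$. Let $w_\bullet$ be the
longest element of the subgroup generated by the reflections in the
$\theta$-fixed simple roots. Then $w^\bullet=w_0w_\bullet$ has square $1$, and
$\theta(B^\pm)=\dot w^\bullet B^\pm(\dot w^\bullet)^{-1}$. In particular
$\theta\rho=w^\bullet\rho$. Put
\[
B'=\theta(B^-),\qquad U=U^-\cap\theta(U^+),\qquad
C_u=B^+\dot uB^-\dot w^\bullet\quad(u\in W).
\]
Thus $\mathring S_u=\iota^{-1}(C_u)$, and $C_u$ is a $(B^+,B')$-double coset of
codimension $\ell(u)$. We have $\theta(U)\subset B'$, and $U$ maps
isomorphically onto the Schubert cell $B^-B'/B'$ of $G/B'$.

\subsection{The big cell}
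Let $\breve T=T/T^\theta$, with character lattice $\Lambda$, and write
$\chi^\lambda\in k[\breve T]$ for the character $\lambda\in\Lambda$. Let
$S_{\mathrm{ad}}$ be the symmetric space defined by the involution induced on
the adjoint group of $G$.

\begin{theorem}[{\cite[Proposition~3.8 and Theorem~3.9]{DCS99}}; see also
{\cite[Section~3]{Tan18}}]\label{thm:local}\leavevmode
\begin{enumerate}
\item The map $U\times\breve T\to S$, $(x,t)\mapsto xtK$, is an isomorphism
onto the open $B^-$-orbit $S^\circ$.
\item The space $S_{\mathrm{ad}}$ is the open orbit of a projective $G$-variety
$\X$ with the following property. There is an open subset $\X^\circ$ meeting
every $G$-orbit, and a subvariety $Z\subset\X^\circ$ containing the $T$-orbit
of the base point, such that the action induces an isomorphism
$U\times Z\cong\X^\circ$.
\end{enumerate}
\end{theorem}

We identify $S^\circ$ with $U\times\breve T$, so that
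$k[S^\circ]=\bigoplus_{\lambda}k[U]\chi^\lambda$. The torus $T$ acts by
conjugation on $U$ and by translation on $\breve T$. Since
$\theta(U)\subset B'$,
\begin{equation}\label{eq:iota-chart}
\iota(xtK)=x\cdot t\theta(t)^{-1}\theta(x)^{-1}\in xB'.
\end{equation}
From Part~(2) we use only that the projection $S^\circ\to U$ factors through
the natural map $S^\circ\to\X^\circ$.

\subsection{Frobenius splittings}\label{subsec:frobenius}
Let $\chr k=p>0$. An additive map $\alpha$ is \emph{$p^{-e}$-linear} if
$\alpha(a^{p^e}f)=a\alpha(f)$. Such a map on a domain extends uniquely to the
fraction field, by $\alpha(f/g)=\alpha(fg^{p^e-1})/g$. A \emph{Frobenius
splitting} of a variety $Y$ is a $p^{-1}$-linear endomorphism of $\CO_Y$ fixing
$1$. It is \emph{compatible} with a closed subscheme if it preserves its ideal
sheaf. It is then also compatible with the intersection of any two such
subschemes.

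For smooth $Y$, the $p^{-1}$-linear endomorphisms of $\CO_Y$ correspond to the
sections of $\omega_Y^{1-p}$ \cite[Proposition~1.3.7]{BK05}. On an open subset
of affine space with coordinates $z_j$, the section $h\,(dz)^{1-p}$ corresponds
to $f\mapsto\Tr(hf)$, where
\[
\Tr\Bigl(c\prod_jz_j^{a_j}\Bigr)=c^{1/p}\prod_jz_j^{(a_j+1)/p-1}.
\]
Here, and in similar formulas below, a term with a nonintegral exponent is read
as $0$. If a splitting of a smooth variety is compatible with a reduced divisor
$E$, then its section vanishes along $(p-1)E$; that is, it is a splitting
\emph{relative to} $(p-1)E$ \cite[Theorem~1.4.10]{BK05}.

A finitely generated domain $R$ is \emph{strongly $F$-regular} if each nonzero
$c\in R$ is sent to $1$ by some $p^{-e}$-linear map $R\to R$. This property is
local, so it makes sense for varieties. It passes to direct summands and to
polynomial extensions, and it implies normality and the Cohen--Macaulay
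property; see \cite{HH89}. A projective variety $Y$ is \emph{globally
$F$-regular} if the section ring of an ample line bundle is strongly
$F$-regular. By \cite[Theorem~3.10]{Smi00}, this holds if and only if, for each
effective Cartier divisor $E$, some $p^{-e}$-linear map $\CO_Y(E)\to\CO_Y$
sends $1$ to $1$.

\begin{theorem}\label{thm:flag}
Let $\chr k=p>0$.
\begin{enumerate}
\item \textup{\cite[Theorem~2.3.1]{BK05}} The flag variety $G/B'$ has a
Frobenius splitting compatible with all $B^+$-orbit closures and all
$B^-$-orbit closures.
\item \textup{\cite[Theorem~2.2]{LRT06}} These orbit closures are globally
$F$-regular, and hence strongly $F$-regular.
\end{enumerate}
\end{theorem}

\section{Double Bruhat cells}\label{sec:strata}

Let $R_u=U\cap\overline C_u$, the scheme-theoretic intersection in $G$.

\begin{proposition}\label{prop:strata}
Let $u\in W$.
\begin{enumerate}
\item We have $S_u=\iota^{-1}(\overline C_u)$ as schemes. If $S_u$ is nonempty,
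then it is irreducible of codimension $\ell(u)$, and it meets $S^\circ$.
\item We have $S_u\cap S^\circ=R_u\times\breve T$ as schemes. Moreover,
$S_u\ne\emptyset$ if and only if $u\le w^\bullet$.
\item If $\chr k=p>2$ and $u\le w^\bullet$, then $S_u$ is strongly $F$-regular.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the morphism
\[
\Phi:B^-\times U^+\times S\longrightarrow S\times G,\qquad
(b,n,s)\longmapsto\bigl(bs,\ n^{-1}\iota(s)\theta(b)^{-1}\bigr).
\]
It is the open immersion $(b,n,s)\mapsto(bn,bs)\in G\times S$, followed by the
isomorphism $(g,y)\mapsto(y,g^{-1}\iota(y))$. Since $\overline C_u$ is stable
under $B^+\times B'$, the map $\Phi$ restricts to an open immersion
\begin{equation}\label{eq:open}
B^-\times U^+\times\iota^{-1}(\overline C_u)\hookrightarrow S\times\overline C_u.
\end{equation}

We prove Part~(1). Suppose that $\iota^{-1}(\overline C_u)$ is nonempty. The
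target of \eqref{eq:open} is integral, so $\iota^{-1}(\overline C_u)$ is
integral, of codimension $\ell(u)$ in $S$. The image of \eqref{eq:open} meets
the dense open subset $S^\circ\times C_u$. As $S^\circ$ is $B^-$-stable, this
gives a point of $S^\circ\cap\mathring S_u$. So the open subset $\mathring S_u$
of $\iota^{-1}(\overline C_u)$ is nonempty, hence dense.

We prove Part~(2). The equality follows from Part~(1) and
\eqref{eq:iota-chart}. Thus $S_u$ is nonempty if and only if $UB'=B^-B'$ meets
$\overline C_u$. This says that $B^-\dot w^\bullet B^-$ meets
$\overline{B^+\dot uB^-}$, which is equivalent to $u\le w^\bullet$.

We prove Part~(3). The translates of $S^\circ$ cover $S$, and $\overline C_u$
is a Zariski locally trivial $B'$-bundle over the Schubert variety
$\overline C_u/B'$. Both $S^\circ$ and $B'$ are open in affine spaces. Hence
$S\times\overline C_u$ is covered by open subsets of the product of an affine
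space with $\overline C_u/B'$. By Theorem~\ref{thm:flag}(2), it is strongly
$F$-regular. So is its open subset $B^-\times U^+\times S_u$, and $k[S_u]$ is a
direct summand of the coordinate ring of this subset.
\end{proof}

The cells $\mathring S_u$ are disjoint, so the nonempty $S_{s_i}$ are distinct
prime divisors of $S$. By Part~(2), the nonempty $R_{s_i}$ are distinct reduced
and irreducible divisors of $U$.

\section{Splitting of the symmetric space}\label{sec:splitting}

In this section $\chr k=p>2$.

\subsection{The splitting of the big cell}
Since $p$ is odd, $\mu=(p-1)\rho$ is a character of $T$. The function
$ntn'\mapsto\mu(t)^{-1}$ on $U^+TU^-$ extends to the generalized minor of $G$
with divisor $(p-1)\sum_i\overline{B^+\dot s_iB^-}$. Translating it on the
right by $\dot w^\bullet$, we obtain $\delta\in k[G]$ with
\begin{equation}\label{eq:delta}
\begin{gathered}
\operatorname{div}\delta=(p-1)\sum_{i\in\I}\overline C_{s_i},\\
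\delta(bgb')=\mu(b)^{-1}\,(\theta\mu)(b')^{-1}\,\delta(g)
\qquad(b\in B^+,\ b'\in B').
\end{gathered}
\end{equation}

Let $x_\beta$ be root coordinates on $U$, and put $dx=\bigwedge_\beta dx_\beta$.
Grade $k[U]$ by the conjugation action of $T$, with $x_\beta$ of weight
$\beta$. The roots $\beta$ of $U$ are negative, so only constants have weight
$0$. Their sum is $\theta\rho-\rho$. By \eqref{eq:delta}, the function
$\delta|_U$ has weight $\theta\mu-\mu$, which is also the weight of
$\prod_\beta x_\beta^{p-1}$. Therefore $\delta|_U\,(dx)^{1-p}$ is
$T$-invariant.

\begin{lemma}\label{lem:cell}
After rescaling $\delta$, the section $\delta|_U\,(dx)^{1-p}$ defines a
Frobenius splitting $\psi$ of $U$ compatible with every $R_u$.
\end{lemma}

\begin{proof}
The splitting of Theorem~\ref{thm:flag}(1) induces a splitting of the Schubert
cell $U$ compatible with every $R_u$. Write it as $\psi_1=\Tr(h_1\,\cdot\,)$.
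Let $h$ be the component of $h_1$ of weight $\theta\mu-\mu$, and put
$\psi=\Tr(h\,\cdot\,)$. If $f$ has weight $\nu$, then $\psi(f)$ is the
component of $\psi_1(f)$ of weight $\nu/p$. Hence $\psi(1)=1$, and $\psi$
preserves the ideal of each $R_u$, because these ideals are homogeneous.

In particular $\psi$ is compatible with the reduced divisor $\sum_iR_{s_i}$. So
$h$ vanishes along $(p-1)\sum_iR_{s_i}=\operatorname{div}(\delta|_U)$. The
quotient $h/\delta|_U$ is regular, nonzero and of weight $0$. It is therefore a
nonzero constant.
\end{proof}

Define a splitting $\varphi$ of $S^\circ$ by
\begin{equation}\label{eq:phi}
\varphi(f\chi^\lambda)=\psi(f)\,\chi^{\lambda/p}
\qquad(f\in k[U],\ \lambda\in\Lambda),
\end{equation}
and extend it to $k(S)$. Let $t_1,\dots,t_r$ be a basis of characters of
$\breve T$. By the formula for $\Tr$, the section corresponding to $\varphi$ is
the $T$-invariant section
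\[
\sigma=\delta(x)\Bigl(dx\wedge\frac{dt_1}{t_1}\wedge\dots\wedge
\frac{dt_r}{t_r}\Bigr)^{1-p}.
\]

\subsection{Extension to the symmetric space}

\begin{proposition}\label{prop:affine}
The map $\varphi$ is a Frobenius splitting of $S$ compatible with every $S_u$.
\end{proposition}

\begin{proof}
An automorphism of a connected reductive group is the product of an inner
automorphism and one defined over $\mathbb Z$. It therefore has determinant
$\pm1$ on the Lie algebra. Applied to $G$ and $K^\circ$, this shows that $K$
acts on $\operatorname{Lie}G/\operatorname{Lie}K$ with determinant $\pm1$. As
$p-1$ is even, $\omega_S^{1-p}$ has a nowhere vanishing $G$-invariant section
$\Omega$.

By \eqref{eq:delta}, we have $\delta(tg\theta(t)^{-1})=\delta(g)$ for $t\in T$.
So $\iota^*\delta\cdot\Omega$ is a $T$-invariant regular section on $S$. By
\eqref{eq:iota-chart} and \eqref{eq:delta}, the restriction of $\iota^*\delta$
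to $S^\circ$ is $\delta(x)$ times a character of $\breve T$. Hence
$\iota^*\delta\cdot\Omega=\varepsilon\sigma$ on $S^\circ$, for a $T$-invariant
unit $\varepsilon$. Every unit on $U\times\breve T$ is a scalar multiple of
some $\chi^\lambda$, so $\varepsilon$ is constant. Thus $\sigma$ is regular on
$S$, and $\varphi$ preserves $\CO_S$.

By Lemma~\ref{lem:cell} and \eqref{eq:phi}, $\varphi$ preserves the ideal of
$S_u\cap S^\circ=R_u\times\breve T$ in $k[S^\circ]$. This subset is dense in
$S_u$ by Proposition~\ref{prop:strata}(1), so $\varphi$ preserves the ideal of
$S_u$.
\end{proof}

Together with Proposition~\ref{prop:strata}(3), this proves
Theorem~\ref{thm:A}.

\subsection{Pole orders along the boundary}

\begin{proposition}\label{prop:key}
Let $D$ be a boundary divisor of an equivariant embedding $X$ of $S$. Then
$v_D(\varphi(f))\ge v_D(f)/p$ for all $f\in k(S)$.
\end{proposition}

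\begin{proof}
Since $G$ is connected, $D$ is $G$-stable and $v=v_D$ is $G$-invariant.

\emph{(a) We have $v\ge0$ on $k[U]$.}

The map $S\to S_{\mathrm{ad}}$ gives an equivariant rational map
$X\dashrightarrow\X$. Its domain is $G$-stable. The domain meets $D$, because
$X$ is normal and $\X$ is projective. The image of this part of $D$ is
$G$-stable, so it meets $\X^\circ$. Hence the projection to $U$ is regular at
the generic point of $D$.

\emph{(b) If $f=\sum_\lambda f_\lambda\chi^\lambda$ with $f_\lambda\in k[U]$,
then $v(\chi^\lambda)\ge v(f)$ whenever $f_\lambda\ne0$.}

Write $f(yx,t)=\sum_ja_j(y)f_j(x,t)$ for $x,y\in U$, with $a_j\in k[U]$
linearly independent. Each $f_j$ is a linear combination of $U$-translates of
$f$, so $v(f_j)\ge v(f)$. Fix $z\in U(k)$ and substitute $y=zx^{-1}$:
\[
\sum_\lambda f_\lambda(z)\chi^\lambda(t)=\sum_ja_j(zx^{-1})\,f_j(x,t).
\]
By (a), this function of $(x,t)$ has valuation at least $v(f)$. The span of its
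$T$-translates contains every $\chi^\lambda$ with $f_\lambda(z)\ne0$. Varying
$z$ proves (b).

For $f$ as in (b), we have
$\varphi(f)=\sum_\lambda\psi(f_\lambda)\chi^{\lambda/p}$. By (a) and (b), each
nonzero term has valuation at least $v(\chi^\lambda)/p\ge v(f)/p$. This proves
the inequality on $k[S^\circ]$. It extends to the fraction field because
$\varphi(f/g)=\varphi(fg^{p-1})/g$.
\end{proof}

\section{Equivariant embeddings}\label{sec:embeddings}

\subsection{Frobenius splittings of equivariant embeddings}

\begin{theorem}\label{thm:split}
Let $\chr k=p>2$, and let $X$ be an equivariant embedding of $S$. Then
$\varphi$ is a Frobenius splitting of $X$ compatible with all boundary divisors
and all $X_u$. For smooth $X$, it is a splitting relative to
$(p-1)(\partial X+\sum_iX_{s_i})$.
\end{theorem}

\begin{proof}
Let $V\subset X$ be affine open and $f\in k[V]$. By
Proposition~\ref{prop:affine}, $\varphi(f)$ is regular on $V\cap S$. By
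Proposition~\ref{prop:key}, it has no pole along a boundary divisor meeting
$V$. Since $X$ is normal, $\varphi(f)\in k[V]$.

If $f$ vanishes on a boundary divisor $D$, then $v_D(\varphi(f))>0$, so
$\varphi(f)$ vanishes on $D$. If $f$ vanishes on $X_u$, then $\varphi(f)$
vanishes on $V\cap S_u$, hence on $V\cap X_u$. Finally,
$\partial X+\sum_iX_{s_i}$ is a compatibly split reduced divisor, which gives
the last assertion by Section~\ref{subsec:frobenius}.
\end{proof}

\subsection{Global $F$-regularity of stratum closures}
The next lemma involves no group action.

\begin{lemma}\label{lem:poles}
Let $X$ be a normal variety in characteristic $p>0$, and let $S\subset X$ be a
dense affine open subset. Let $\varphi$ be a Frobenius splitting of $S$ that
satisfies \eqref{eq:key} for every prime divisor $D\subset X\setminus S$. Let
$Y_0\subset S$ be an irreducible closed subvariety which is compatibly split
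and strongly $F$-regular, and let $Y$ be its closure in $X$.

Then for each coherent sheaf $\CM$ with $\CO_Y\subset\CM\subset k(Y)$, there
are $e\ge1$ and a $p^{-e}$-linear map $\CM\to\CO_Y$ sending $1$ to $1$.
\end{lemma}

\begin{proof}
Choose a nonzero $c\in k[Y_0]$ with $c\CM|_{Y_0}\subset\CO_{Y_0}$, and a
$p^{-d}$-linear endomorphism $\alpha_0$ of $k[Y_0]$ with $\alpha_0(c)=1$. Then
$\alpha=\alpha_0(c\,\cdot\,)$ is a $p^{-d}$-linear endomorphism of $k(Y)$. It
fixes $1$ and maps $\CM|_{Y_0}$ into $\CO_{Y_0}$. Let $\varphi_Y$ be the
splitting of $Y_0$ induced by $\varphi$, extended to $k(Y)$. We show that
$\varphi_Y^n\circ\alpha$ maps $\CM$ into $\CO_Y$ for large $n$. Since it fixes
$1$, this proves the lemma.

Finitely many affine open subsets $V\subset X$ cover $Y$, so it suffices to
treat one of them. As Frobenius is finite, $\alpha(\CM(V\cap Y))$ is a finitely
generated $k[V\cap Y]$-submodule of $k[V\cap Y_0]$. The variety $V\cap Y_0$ is
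closed in the affine variety $V\cap S$, so we can lift generators to
$f_1,\dots,f_m\in k[V\cap S]$. Take $n$ so large that $v_D(f_j)>-p^n$ for all
$j$ and all prime divisors $D\subset X\setminus S$.

Every element of $\alpha(\CM(V\cap Y))$ is the restriction of some
$f=\sum_ja_jf_j$ with $a_j\in k[V]$. For each such $D$ meeting $V$, the
inequality \eqref{eq:key} gives
\[
v_D(\varphi^n(f))\ge v_D(f)/p^n>-1,
\]
and so $v_D(\varphi^n(f))\ge0$. Also $\varphi^n(f)$ is regular on $V\cap S$. By
the normality of $X$, it lies in $k[V]$. Its restriction
$\varphi_Y^n(f|_{Y_0})$ therefore lies in $k[V\cap Y]$.
\end{proof}

\begin{theorem}\label{thm:regular}
Let $\chr k=p>2$, let $X$ be an equivariant embedding of $S$, and let
$u\le w^\bullet$. Then $X_u$ is strongly $F$-regular. It is globally
$F$-regular if $X$ is projective.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:strata}, \ref{prop:affine} and~\ref{prop:key},
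Lemma~\ref{lem:poles} applies to $Y_0=S_u$ and $Y=X_u$. Let $V\subset Y$ be
affine open and $0\ne c\in k[V]$. Let $\beta$ be the map given by the lemma for
$\CM=\CO_Y+\CO_Yc^{-1}$. Then $f\mapsto\beta(f/c)$ maps $k[V]$ to itself and
sends $c$ to $1$. So $Y$ is strongly $F$-regular. For projective $X$, take
$\CM=\CO_Y(E)$, with $E$ any effective Cartier divisor on $Y$.
\end{proof}

This completes the proof of Theorem~\ref{thm:B}.

\begin{remark}
Now that $X_u$ is known to be normal, one may also take for $E$ any effective
Weil divisor. Hence $X_u$ is globally $F$-regular in the sense of
\cite[Definition~3.1]{SS10} for every equivariant embedding $X$, projective or
not.
\end{remark}

\subsection{The characteristic-zero case}
Let $\chr k=0$. A variety over $k$ has \emph{strongly} (respectively
\emph{globally}) \emph{$F$-regular type} if it has a flat model over a finitely
generated subring of $k$ whose closed fibres are strongly (respectively
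globally) $F$-regular; see \cite[Section~4.4]{BT06}.

\begin{theorem}\label{thm:zero}
Let $X$ be an equivariant embedding of $S$, and let $u\le w^\bullet$. Then
$X_u$ has strongly $F$-regular type, and globally $F$-regular type if $X$ is
projective. It is normal and Cohen--Macaulay, with rational singularities.
\end{theorem}

\begin{proof}
Choose a finitely generated subring $A\subset k$ containing $1/2$ over which
the following are defined: a split form of $(G,T,B^\pm)$, the involution
$\theta$, the $G$-variety $X$, its subvarieties $S$ and $X_u$, and the maps
$G\to S\xrightarrow{\iota}G$. After inverting a nonzero element of $A$, these
models are flat and, by \cite[Sections~8 and~9]{EGA}, every geometric fibre has
the following properties. We mark fibres by a subscript $\xi$.
\begin{enumerate}
\item $X_\xi$ is integral and normal, and is projective if $X$ is. The closed
subscheme $X_{u,\xi}$ is integral.
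\item $S_\xi$ is open in $X_\xi$, the map $G_\xi\to S_\xi$ is surjective, and
$\iota_\xi$ is a closed immersion. The composite of these two maps is
$g\mapsto g\theta_\xi(g)^{-1}$.
\item $\theta_\xi$ acts on the roots as $\theta$ does, and satisfies
\eqref{eq:choice}.
\item $\iota_\xi^{-1}(C_{u,\xi})$ is a nonempty open subset of $X_{u,\xi}$.
\end{enumerate}
By (1) and (2), $S_\xi$ is the symmetric space of $(G_\xi,\theta_\xi)$ and
$X_\xi$ is an equivariant embedding of it. By (3), the subgroups $T_\xi$ and
$B^\pm_\xi$ are as in Section~\ref{subsec:pairs}, with the same $w^\bullet$. By
(1) and (4), $X_{u,\xi}$ is the large double Bruhat variety of $X_\xi$ indexed
by $u$.

Closed points of $\operatorname{Spec}A$ have finite residue fields of odd
characteristic, so Theorem~\ref{thm:regular} applies to the geometric fibres
over them. The affine coordinate rings and section rings of a closed fibre are
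direct summands of those of the geometric fibre. Hence the closed fibres are
strongly $F$-regular, and globally $F$-regular in the projective case. Finally,
strongly $F$-regular rings are $F$-rational, so the last assertion follows from
\cite[Theorem~4.3]{Smi97}.
\end{proof}

\end{document}
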